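\documentclass[prd,onecolumn,nofootinbib]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\tn}{\widetilde{\nabla}}

\begin{document}

\title{Non-Riemannian Cosmology: Shear Hypermomentum enforces the Cosmological Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Metric-Affine Gravity with the Einstein-Hilbert action and a hypermomentum preserving Perfect Hyperfluid of pure shear type, without assuming any spacetime symmetry. For every non-zero shear index $w_1$ and any barotropic pressure obeying two mild inequalities, we prove that a four-dimensional solution either has a rigid flow or is locally FLRW. The modified Friedmann equations, so far obtained from an ansatz, therefore describe all expanding solutions of the theory. For linear pressure laws the result extends to higher dimensions. We then show that, with ordinary matter, a non-rigid solution can be geodesically complete only if it has positive spatial curvature and $-3/2\le w_1<-1$, and we give the exact condition. Finally, when spin is present in a fixed ratio to shear, we show that the FLRW geometry is forced in the quadratic theories as well, whether or not hypermomentum is preserved.
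\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Torsion and non-metricity are sourced by the hypermomentum of matter \cite{Hehl}, and their effects are expected to be largest in the early Universe. It has long been known that the spin part of this current can halt a collapse \cite{Kopczynski,Trautman}. The shear part is less well understood. For the convective hyperfluid of \cite{OT} and a quadratic Lagrangian, shear was found to promote the singularity \cite{OVEH}. A different model, the Perfect Cosmological Hyperfluid, was introduced in \cite{IosCosmo}. Using it with the Einstein-Hilbert action and a flat FLRW metric, Iosifidis \cite{IosShear} derived modified Friedmann equations for pure shear. He solved them in the shear dominated era for a linear relation $\psi=w_1\phi$ between the two shear variables, and suggested that $w_1<-1$ may prevent the initial singularity. The analysis has since been extended to $R+\beta R^2$ gravity \cite{IMR}, to actions quadratic in torsion and non-metricity \cite{IR,IP}, and to general combinations of spin and shear \cite{AIJS,AIJS2}.

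All of these Perfect Hyperfluid cosmologies start from the FLRW ansatz. The fluid itself does not require it: its definition asks only for isotropy in the rest frame at each point \cite{IosFound}. A framework for Metric-Affine perturbations is available \cite{Aoki}, and so are variational models of imperfect hyperfluids \cite{IK}. To our knowledge, however, it has not been determined which anisotropic or inhomogeneous solutions the theory of \cite{IosShear} has. One would like to know whether its Friedmann equations, and its conclusions about the singularity, are accidents of the symmetry.

In this work we show that the symmetry is a consequence of the field equations. For $w_1\neq0$ every solution is either rigid or FLRW (Theorem~\ref{main}). This lets us decide exactly when shear removes the singularity (Theorem~\ref{sing}), and it never does so in a flat Universe with ordinary matter. We also obtain the FLRW geometry for fluids carrying both spin and shear, in a much wider class of theories (Theorem~\ref{spin}).

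The mechanism resembles that of the Ehlers-Geren-Sachs theorem \cite{EGS}, where an isotropic source restricts the flow through its own evolution equation. Here the flow is forced to be shear-free. In General Relativity, expanding irrotational shear-free barotropic fluids were classified by Collins and Wainwright \cite{CW}, and we follow their strategy of integrating in comoving coordinates. That shear-free fluids cannot both expand and rotate is known for linear equations of state \cite{Ellis,VS}, and a proof for all barotropic ones has recently been announced \cite{Bassett}. These results do not apply directly, because our effective fluid depends on two independent variables and is not barotropic. We need \cite{VS} only in one degenerate case, and we do not use \cite{Bassett}.

We first fix the geometric conventions and the kinematics of a general flow. Next we work out what hypermomentum conservation demands of an inhomogeneous Perfect Hyperfluid. We then reduce the theory to Einstein's equations, exclude rotation and acceleration in turn, and arrive at the Friedmann equations. After treating the singularity and giving examples that test our assumptions, we switch on the spin. Two computations are left to the appendices.

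\section{The Geometric Setup}

We use the conventions of \cite{IosShear}. The manifold $\mathcal M$ is connected and has dimension $n\geq4$, we write $m:=n-1$, and all fields are smooth. The metric has signature $(-,+,\dots,+)$, and the connection acts as $\nabla_\mu u^\lambda=\partial_\mu u^\lambda+\Gamma^\lambda{}_{\nu\mu}u^\nu$. A tilde marks Levi-Civita quantities. The distortion $N$ is defined by
\beq
\Gamma^\lambda{}_{\mu\nu}=\widetilde\Gamma^\lambda{}_{\mu\nu}+N^\lambda{}_{\mu\nu},
\eeq
and gives the torsion $S_{\mu\nu\alpha}=N_{\alpha[\mu\nu]}$ and the non-metricity $Q_{\nu\alpha\mu}=2N_{(\alpha\mu)\nu}$. The Ricci tensor of $\Gamma$ is
\beq
R_{\mu\nu}=\widetilde R_{\mu\nu}+\tn_\alpha N^\alpha{}_{\mu\nu}-\tn_\nu N^\alpha{}_{\mu\alpha}+N^\alpha{}_{\lambda\alpha}N^\lambda{}_{\mu\nu}-N^\alpha{}_{\lambda\nu}N^\lambda{}_{\mu\alpha}. \label{ricci}
\eeq

\section{Kinematics without the Cosmological Principle}

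Let $u$ be a unit timelike vector field and $h_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$. We also write $u$ for the one-form $u_\mu dx^\mu$. For a scalar $F$ we set $\dot F=u^\mu\partial_\mu F$ and $D_\mu F=h_\mu{}^\nu\partial_\nu F$, so that $dF=DF-\dot F u$. The decomposition
\beq
\tn_\mu u_\nu=-u_\mu A_\nu+Hh_{\mu\nu}+\sigma_{\mu\nu}+\Omega_{\mu\nu}
\eeq
defines the acceleration $A$, the local Hubble rate $H$, the rate of shear $\sigma$ and the vorticity $\Omega$. The kinematic tensor $\sigma$ should not be confused with shear hypermomentum. Recall that $i_u du=A$, and that $\Omega=0$ exactly when $u\wedge du=0$. The flow is called \emph{rigid} if $H=\sigma=0$.

We call a tensor \emph{isotropic} if at each point it is invariant under the rotations fixing $u$. Its coefficients may vary arbitrarily from point to point. Since $m\geq3$, an isotropic tensor of rank two is a combination of $u_\mu u_\nu$ and $h_{\mu\nu}$. In particular it is symmetric.

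Where $\sigma=\Omega=0$ there are local comoving coordinates in which
\beq
ds^2=-L^2(t,x)\,dt^2+a^2(t,x)\,\gamma_{ij}(x)\,dx^idx^j,\qquad A_i=\partial_i\ln L,\qquad \partial_t\ln a=LH. \label{metric}
\eeq
Let a bar refer to the spatial metric $a^2\gamma$, and let $\simeq$ denote equality up to a multiple of $\gamma_{ij}$. If the Einstein tensor $\widetilde G_{\mu\nu}$ is isotropic, the standard $1+m$ decomposition of the curvature gives
\beq
\partial_iH=0,\qquad \bar R_{ij}-L^{-1}\bar\nabla_i\bar\nabla_jL\simeq0,\qquad 2\widetilde G_{\mu\nu}u^\mu u^\nu=\bar R+m(m-1)H^2. \label{GC}
\eeq
If in addition $A=0$, we can take $L=1$ and $a=a(t)$. The second equation and the contracted Bianchi identity then show that $\gamma$ has Ricci tensor $(m-1)K\gamma_{ij}$ with $K$ constant. We call such a metric FLRW. For $n=4$ this is the usual notion, since $\gamma$ then has constant curvature. For $n>4$ we allow any Einstein metric $\gamma$.

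\section{The Perfect Hyperfluid}

A Perfect Hyperfluid \cite{IosCosmo,IosFound} is a medium whose metrical energy-momentum tensor $T_{\mu\nu}$, canonical energy-momentum tensor $t_{\mu\nu}$ and hypermomentum $\Delta_{\alpha\mu\nu}$ are all isotropic. Thus $T_{\mu\nu}=\rho u_\mu u_\nu+ph_{\mu\nu}$ and
\beq
\Delta_{\alpha\mu\nu}=\phi h_{\alpha\mu}u_\nu+\chi h_{\alpha\nu}u_\mu+\psi u_\alpha h_{\mu\nu}+\omega u_\alpha u_\mu u_\nu+\zeta\,\epsilon_{\alpha\mu\nu\kappa}u^\kappa, \label{hyper}
\eeq
where the last term is present only for $n=4$. The sources obey \cite{IosFound,IK}
\beq
2(t_{\mu\alpha}-T_{\mu\alpha})=\tn^\nu\Delta_{\alpha\mu\nu}+N_{\mu\beta\nu}\Delta_\alpha{}^{\beta\nu}-N_{\beta\alpha\nu}\Delta^\beta{}_\mu{}^\nu. \label{law}
\eeq
The fluid is called \emph{hypermomentum preserving} if $t_{\mu\nu}=T_{\mu\nu}$, which is the case considered in \cite{IosShear}. The other conservation law of the theory, that of energy-momentum, follows from (\ref{law}) and the field equations by diffeomorphism invariance of the gravitational action. We need not impose it separately.

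\subsection{Hypermomentum Split}

Put
\beq
\Sigma:=\tfrac12(\psi+\chi),\qquad \Pi:=\phi+\omega,\qquad s:=\tfrac12(\psi-\chi).
\eeq
The two shear modes are $\Sigma$ and $\Pi$, the two spin modes are $s$ and $\zeta$, and the dilation is $m\phi-\omega$. In these variables
\begin{align}
\Delta_{(\alpha\mu)\nu}&=(\phi g_{\alpha\mu}+\Pi u_\alpha u_\mu)u_\nu+2\Sigma u_{(\alpha}h_{\mu)\nu},\\
\Delta_{[\alpha\mu]\nu}&=s(u_\alpha g_{\mu\nu}-u_\mu g_{\alpha\nu})+\zeta\,\epsilon_{\alpha\mu\nu\kappa}u^\kappa.
\end{align}
Pure shear means $s=\zeta=0$ and $\omega=m\phi$, so that $\Sigma=\psi$ and $\Pi=n\phi$.

\subsection{Constraints on the Flow}

Using $\tn^\nu h_{\mu\nu}=A_\mu+mHu_\mu$, we find
\begin{align}
\tn^\nu\Delta_{(\alpha\mu)\nu}={}&(\dot\phi+mH\phi)g_{\alpha\mu}+\big(\dot\Pi+mH\Pi+2mH\Sigma\big)u_\alpha u_\mu+2H\Sigma h_{\alpha\mu}\nonumber\\
&+2\Sigma\sigma_{\alpha\mu}+2u_{(\alpha}\big[D_{\mu)}\Sigma+(\Sigma+\Pi)A_{\mu)}\big], \label{divsym}\\
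\tn^\nu\Delta_{[\alpha\mu]\nu}={}&\big[\star d(\zeta u)-d(su)\big]_{\alpha\mu},
\end{align}
where $\star$ is the Hodge dual. In all the theories below, $N$ is isotropic whenever $\Delta$ is. Every term of (\ref{law}) other than the divergence is then isotropic, and so the divergence must be isotropic too. This gives
\beq
\Sigma\,\sigma_{\mu\nu}=0,\qquad D\Sigma+(\Sigma+\Pi)A=0,\qquad d(su)=\star d(\zeta u). \label{constraints}
\eeq
These conditions hold identically on an FLRW background, which is why they play no part in the cosmological literature.

\section{The Theory}

We take the action
\beq
S=\frac1{2\kappa}\int d^nx\sqrt{-g}\,R+S_{hyp},\qquad \kappa>0,
\eeq
whose only source is a hypermomentum preserving Perfect Hyperfluid of pure shear type. The field equations are
\begin{gather}
R_{(\mu\nu)}-\tfrac12Rg_{\mu\nu}=\kappa T_{\mu\nu}, \label{metricfe}\\
g_{\lambda\nu}N_{\mu\beta}{}^\beta+g_{\mu\nu}N^\alpha{}_{\lambda\alpha}-N_{\mu\nu\lambda}-N_{\nu\lambda\mu}=\kappa\Delta_{\lambda\mu\nu}, \label{connfe}
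\end{gather}
the left side of (\ref{connfe}) being the Palatini tensor written in terms of the distortion.

\subsection{Torsion and Non-metricity in terms of Shear}

For any $\Delta$ that is symmetric and traceless in its first two indices, set
\beq
N_{\alpha\mu\nu}=\frac\kappa2\big(\Delta_{\alpha\mu\nu}-\Delta_{\alpha\nu\mu}-\Delta_{\mu\nu\alpha}\big). \label{Ngen}
\eeq
Then $N^\alpha{}_{\mu\alpha}=N_{\mu\beta}{}^\beta=0$ and $N_{\mu\nu\lambda}+N_{\nu\lambda\mu}=-\kappa\Delta_{\lambda\mu\nu}$, so (\ref{connfe}) is satisfied. The solution is unique up to the projective mode \cite{IosConn}. That mode drops out of (\ref{law}) and (\ref{metricfe}), and we fix it by the choice (\ref{Ngen}). For isotropic shear,
\beq
N_{\alpha\mu\nu}=-\frac{\kappa\phi}2\big(u_\alpha h_{\mu\nu}+u_\mu h_{\alpha\nu}+m\,u_\alpha u_\mu u_\nu\big)+\frac\kappa2(\phi-2\psi)h_{\alpha\mu}u_\nu. \label{Niso}
\eeq
This has the form found in \cite{IosShear}, with $\phi$ and $\psi$ now functions on spacetime.

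\subsection{Conservation Laws}

Both $N$ and $\Delta$ are symmetric in their first two indices. The two quadratic terms in (\ref{law}) are therefore transposes of each other. Being isotropic, they cancel, and (\ref{law}) becomes $\tn^\nu\Delta_{\alpha\mu\nu}=0$. By (\ref{divsym}) this is equivalent to
\beq
\psi\,\sigma_{\mu\nu}=0,\qquad D\psi+(\psi+n\phi)A=0,\qquad \dot\phi+mH\phi+2H\psi=0. \label{three}
\eeq
The same conservation law removes the derivative terms from (\ref{metricfe}). As shown in Appendix~\ref{appA}, what remains is Einstein's equation for a perfect fluid,
\begin{gather}
\widetilde G_{\mu\nu}=\kappa\big(\rho_Tu_\mu u_\nu+p_Th_{\mu\nu}\big),\qquad \rho_T=\rho+\rho_s,\qquad p_T=p+p_s, \label{einstein}\\
\rho_s=C\phi^2,\qquad p_s=\rho_s+\frac{\kappa(m-1)}2\phi\psi,\qquad C:=\frac{\kappa m(m-1)}8. \label{rhos}
\end{gather}
Equations (\ref{three})--(\ref{rhos}) are equivalent to the original system. The Bianchi identity gives
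\beq
\dot\rho_T=-mH(\rho_T+p_T),\qquad Dp_T=-(\rho_T+p_T)A. \label{bianchi}
\eeq

We now impose the shear equation of state $\psi=w_1\phi$ of \cite{IosShear}. With the constants
\beq
r:=m+2w_1,\qquad w_s:=1+\frac{4w_1}m=\frac{2r}m-1,
\eeq
we have $\dot\phi=-rH\phi$ and $p_s=w_s\rho_s$. Hence the two components are separately conserved along the flow:
\beq
\dot\rho_s=-mH(1+w_s)\rho_s,\qquad \dot\rho=-mH(\rho+p). \label{separate}
\eeq
Up to and including Theorem~\ref{main}, we assume that $w_1\neq0$, that $\phi$ is not identically zero, and that one of the following holds.
\begin{itemize}
\item[(E1)] $n=4$, and $p=p(\rho)$ is a smooth function with $\rho+p>0$ and $p':=dp/d\rho\geq-1$.
\item[(E2)] $n\geq4$, and $p=w\rho$ with $\rho>0$, $w\geq0$ and $(w,w_1)\neq(0,-m/2)$.
\end{itemize}
No sign is imposed on $\rho$ in (E1), so a cosmological constant may be included in $\rho$ and $p$.

Let $\ell:=1+n/w_1$. The last two equations of (\ref{three}) combine into $d\phi=\phi\,(rHu-\ell A)$. Along any curve this is a linear homogeneous equation for $\phi$, so $\phi$ vanishes nowhere. With $f:=\ln|\phi|$, the system (\ref{three}) now reads
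\beq
\sigma_{\mu\nu}=0,\qquad df=rHu-\ell A. \label{df}
\eeq

Let $\mathcal U$ be the open set on which $H\neq0$. We shall twice use the following fact:
\beq
\rho_T+p_T\ \text{ does not vanish identically on any non-empty open subset of }\ \mathcal U. \label{nonzero}
\eeq
Indeed, (\ref{separate}) gives
\beq
\dot\rho_T+\dot p_T=-mH\big[(1+p')(\rho+p)+(1+w_s)^2\rho_s\big].
\eeq
If $\rho_T+p_T$ vanished on such a set, so would both of the non-negative terms in the bracket. Then $w_s=-1$, and $\rho_T+p_T=\rho+p>0$, a contradiction.

\subsection{Absence of Rotation}

We first show that $\Omega=0$ on $\mathcal U$. If $\ell=0$, then $w_1=-n$ and $r\neq0$. By (\ref{df}), $u$ is proportional to a gradient on $\mathcal U$, and there is nothing more to prove.

Let $\ell\neq0$, and suppose that $\Omega\neq0$ on a non-empty connected open set $\mathcal W\subset\mathcal U$. Consider the one-form
\beq
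\beta:=dp_T-\frac1\ell(\rho_T+p_T)\,df.
\eeq
It is the pull-back of a one-form on the $(\rho,f)$ plane, so $\beta\wedge d\beta=0$. Its spatial part vanishes by (\ref{bianchi}) and (\ref{df}), so $\beta=\beta_0u$ for some function $\beta_0$. Hence $\beta_0^2\,u\wedge du=0$, and on $\mathcal W$ we obtain
\beq
dp_T=\frac1\ell(\rho_T+p_T)\,df. \label{betazero}
\eeq
This equation implies $dp_T\wedge df=0$, and its exterior derivative gives $d(\rho_T+p_T)\wedge df=0$. So $d\rho_T\wedge df=0$. Contracting with $u$ and dividing by $H$ yields $m(\rho_T+p_T)\,df=r\,d\rho_T$. Substituting this in (\ref{betazero}), we find on $\mathcal W$
\beq
p_T=c\,\rho_T+\text{const},\qquad c:=\frac r{m\ell}=\frac{w_1(m+2w_1)}{m(n+w_1)}. \label{linear}
\eeq
Note that $c\neq-1$, since $2w_1^2+2mw_1+mn>0$. Thus rotation forces the effective fluid to obey a linear equation of state, whatever the function $p(\rho)$.

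Under (E1) we use the following theorem of Van den Bergh and Slobodeanu (\cite{VS}, Theorems 3 and 4, with the earlier special cases collected there). \emph{A shear-free perfect fluid solution of the four-dimensional Einstein equations with $p_T=c\rho_T+\text{const}$ and $\rho_T+p_T\neq0$ has zero expansion or zero vorticity.} By (\ref{nonzero}) it applies on a non-empty open subset of $\mathcal W$, which is a contradiction.

Under (E2) we argue directly. Differentiating (\ref{linear}) along $u$ gives
\beq
(w-c)(1+w)\rho=(c-w_s)(1+w_s)\rho_s. \label{resonance}
\eeq
If $w\neq c$, the ratio $\rho/\rho_s$ is constant, so $w=w_s$ by (\ref{separate}). Then (\ref{resonance}) gives $\rho+\rho_s=0$, which is impossible. If $w=c$, then $w_s=-1$ or $w_s=c$. The first option means $r=0$ and $w=c=0$, the pair excluded in (E2). In the second, $w_s=w\geq0$, and this contradicts the identity
\beq
c-w_s=-\frac{2w_1^2+mn\,w_s}{m(n+w_1)}.
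\eeq
Therefore $\Omega=0$ on $\mathcal U$ in all cases.

\subsection{Absence of Acceleration}

Next we show that $A=0$ on $\mathcal U$. We may now use the coordinates (\ref{metric}), and $H=H(t)$ by (\ref{GC}). In these coordinates (\ref{df}) becomes
\beq
\partial_tf=-rHL,\qquad \partial_i(f+\ell\ln L)=0. \label{dfcoord}
\eeq
If $\ell=0$, then $f=f(t)$ and $r\neq0$, so $L=L(t)$ and $A=0$.

Let $\ell\neq0$. After a reparametrization of $t$ we have $L=|\phi|^{-1/\ell}$. Since $H\neq0$, we can use $\tau=\int H\,dt$ as a coordinate. Equations (\ref{metric}) and (\ref{dfcoord}) give $\partial_\tau\ln a=L$ and $\partial_\tau(1/L)=-r/\ell$, so that
\beq
\frac1L=Y:=X(x)-\frac r\ell\,\tau
\eeq
for some function $X$. Suppose that $A\neq0$ somewhere, and restrict to a coordinate box on which $dX\neq0$. We denote the Levi-Civita derivative of $\gamma$ by a semicolon, and its Ricci tensor by $R^\gamma_{ij}$. A symmetric tensor of rank one, such as $X_{;i}X_{;j}$, is never a multiple of $\gamma_{ij}$.

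If $r=0$, then $L=L(x)$, and $a=e^{\tau L}$ after a function of $x$ is absorbed into $\gamma$. By Appendix~\ref{appB}, the second equation of (\ref{GC}) is
\beq
R^\gamma_{ij}-\Big[(m-2)\tau+\frac1L\Big]L_{;ij}+\Big[(m-2)\tau^2+\frac{2\tau}L\Big]L_{;i}L_{;j}\simeq0. \label{TF0}
\eeq
The coefficient of $\tau^2$ gives $dL=0$, a contradiction.

If $r\neq0$, we obtain in the same way $a=Y^q$ with $q:=-\ell/r$, and
\beq
R^\gamma_{ij}+\big[1-(m-2)q\big]\frac{X_{;ij}}Y+(1+q)\big[(m-2)q-2\big]\frac{X_{;i}X_{;j}}{Y^2}\simeq0. \label{TF1}
\eeq
At fixed $x$ the variable $Y$ ranges over an interval, so each of the three terms is separately a multiple of $\gamma_{ij}$. The last one requires $q=2/(m-2)$ or $q=-1$. Since $q=-(n+w_1)/[w_1(m+2w_1)]$, the first possibility reads
\beq
4w_1^2+(3m-2)w_1+(m-2)(m+1)=0.
\eeq
Its discriminant $-7m^2+4m+36$ is negative for all $m\geq3$, so it does not occur. The second possibility reads $(w_1-1)(2w_1+n)=0$. We are left with two exceptional indices,
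\beq
w_1=1,\quad \ell=r=n+1,\qquad\text{or}\qquad w_1=-\frac n2,\quad \ell=r=-1. \label{exceptional}
\eeq

For these, (\ref{TF1}) gives $R^\gamma_{ij}\simeq0$ and $X_{;ij}\simeq0$, and then $\bar R_{ij}\simeq0$ by (\ref{Rbar}). The slices are Einstein manifolds, so $\bar R$ is constant on each of them. The third equation of (\ref{GC}) shows that $\rho_T$ is a function of $\tau$ alone, which we call $M(\tau)$. Now $Y=X-\tau$ and $\rho_s=CY^{2r}$. The continuity equation (\ref{separate}) takes the form $Y\partial_\tau\rho=-m(\rho+p)$, with the derivative taken at fixed $x$. Hence
\beq
\rho=M(\tau)-CY^{2r},\qquad -m(\rho+p)=YM'(\tau)+2rCY^{2r}.
\eeq
Because $dX\neq0$, the pair $(\tau,Y)$ ranges over an open subset of the plane. Because $p=p(\rho)$, the two right-hand sides are functionally dependent. Their Jacobian with respect to $(\tau,Y)$ must therefore vanish:
\beq
M'^2+4r^2CM'\,Y^{2r-1}+2rCM''\,Y^{2r}=0.
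\eeq
The exponents $0$, $2r-1$ and $2r$ are distinct, so $M'=0$. By (\ref{bianchi}), $\rho_T+p_T$ then vanishes on an open subset of $\mathcal U$, contrary to (\ref{nonzero}). This proves that $A=0$ on $\mathcal U$.

\subsection{Modified Friedmann Equations without the Cosmological Principle}

On $\mathcal U$ we now have $\sigma=\Omega=A=0$, so the metric is locally FLRW. By (\ref{df}) and (\ref{einstein}), $\phi$ and $\rho$ depend only on $t$. It remains to exclude solutions in which an FLRW region is joined to a rigid one.

On $\mathcal U$ the Raychaudhuri equation is
\beq
\dot H=-H^2-\frac{\kappa\,[(m-2)\rho_T+mp_T]}{m(m-1)}.
\eeq
Differentiating it and using (\ref{separate}), we get $\ddot H=BH$, where
\beq
B:=-2\dot H+\frac\kappa{m-1}\Big[(m-2)(\rho_T+p_T)+mp'(\rho+p)+mw_s(1+w_s)\rho_s\Big]
\eeq
is smooth on all of $\mathcal M$. Since $H$ and $\dot H$ depend only on $t$, on $\mathcal U$ we have
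\beq
dH=-\dot H\,u,\qquad d\dot H=-BH\,u. \label{ode}
\eeq
These equations hold trivially in the interior of the set $\{H=0\}$. The union of that interior with $\mathcal U$ is dense, so they hold everywhere. Along any curve they form a linear homogeneous system for $(H,\dot H)$. If $H$ and $\dot H$ vanish together at one point, then $H\equiv0$. Otherwise $\mathcal U$ is dense, and by continuity $\Omega=A=0$ on all of $\mathcal M$, which is then locally FLRW.

Finally, let $H\equiv0$. The flow is rigid and $\dot\rho=\dot\phi=0$. If $\ell\neq0$, put $\xi:=|\phi|^{-1/\ell}u$. Equation (\ref{df}) gives $A=d\ln|\xi|$, and so
\beq
\tn_{(\mu}\xi_{\nu)}=|\xi|\big(A_{(\mu}u_{\nu)}-u_{(\mu}A_{\nu)}\big)=0.
\eeq
We have proved our main result.

\begin{theorem}\label{main}
Consider a smooth solution of (\ref{metricfe}) and (\ref{connfe}) on a connected manifold, sourced by a hypermomentum preserving Perfect Hyperfluid of pure shear type. Suppose that $\phi\not\equiv0$, that $\psi=w_1\phi$ with $w_1\neq0$, and that (E1) or (E2) holds. Then exactly one of the following is true.
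\begin{itemize}
\item[(i)] The flow is rigid, and $\rho$ and $\phi$ are constant along it. If $w_1\neq-n$, the solution is stationary, with timelike Killing vector $\xi=|\phi|^{-1/\ell}u$.
\item[(ii)] $H\neq0$ on a dense set, and near every point the solution is FLRW with comoving matter. The variables $\rho$ and $\phi$ depend only on $t$, with $\phi\propto a^{-(m+2w_1)}$ and $\dot\rho=-mH(\rho+p)$, and
\begin{align}
H^2+\frac K{a^2}&=\frac{2\kappa\rho}{m(m-1)}+\frac{\kappa^2\phi^2}4, \label{F1}\\
\frac{\ddot a}a&=-\frac{\kappa\,[(m-2)\rho+mp]}{m(m-1)}-\frac{\kappa^2\phi^2}4\,(m-1+2w_1). \label{F2}
\end{align}
\end{itemize}
\end{theorem}

For $n=4$ and $K=0$, equations (\ref{F1}) and (\ref{F2}) are those of \cite{IosShear}. Once spatial curvature is included, they describe every solution that expands or contracts at even one point. In particular, a smooth family of solutions through an expanding FLRW model consists, near that model, of FLRW models only. No exact solution carries density perturbations or gravitational waves on such a background.

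For $n=4$ the inequalities in (E1) were used only to obtain (\ref{nonzero}). The theorem therefore also covers the strong shear regime $\rho=p=0$ of \cite{IosShear} when $w_1\neq0,-3/2$, since there $\rho_T+p_T=(1+w_s)\rho_s\neq0$.

\subsection{Solutions}

\subsubsection{The Initial Singularity}

Let $n=4$ and $p=w\rho$ with $w\geq0$ and $\rho>0$. We now allow every value of $w_1$, including zero. In case (ii) of Theorem~\ref{main}, the Friedmann equations become
\beq
\dot a^2=U(a)-K,\qquad \ddot a=\tfrac12U'(a),\qquad U(a):=\frac{\kappa\rho_0}3\,a^{-(1+3w)}+\frac{\kappa^2\phi_0^2}4\,a^{\varepsilon}, \label{U}
\eeq
where $\varepsilon:=-4(1+w_1)$, and $\rho_0$, $\phi_0$ are the values at $a=1$. If $\varepsilon\leq0$, then $U'<0$ everywhere. If $\varepsilon>0$, then $U$ decreases to a positive minimum at
\beq
a_*=\left[\frac{4(1+3w)\rho_0}{3\varepsilon\kappa\phi_0^2}\right]^{1/(1+3w+\varepsilon)}
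\eeq
and increases thereafter.

\begin{theorem}\label{sing}
Let $n=4$, $p=w\rho$, $w\geq0$, $\rho>0$ and $\psi=w_1\phi$, with $\phi$ nowhere zero and $H\not\equiv0$. No symmetry is assumed. If the metric is timelike geodesically complete, then the solution is locally FLRW and
\beq
-\tfrac32\leq w_1<-1,\qquad K\geq U(a_*)>0,\qquad a>a_*. \label{complete}
\eeq
Conversely, a solution of (\ref{U}) satisfying (\ref{complete}) at one instant defines a timelike and null geodesically complete spacetime on $\mathbb R\times S^3$.
\end{theorem}

\begin{proof}
Assume completeness. We have $A=0$, by Theorem~\ref{main} if $w_1\neq0$ and by (\ref{three}) if $w_1=0$. The flow lines are thus geodesics, defined for all proper times. Choose one through a point with $H\neq0$, and define $a$ along it by $\dot a=Ha$. Then $a$ is a positive, non-constant function on $\mathbb R$. Such a function cannot be concave.

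Let $w_1=0$. By (\ref{bianchi}), $dp_T=-\dot p_T\,u$, and $\dot p_T=-3H[w(1+w)\rho+2\rho_s]$ is non-zero at the chosen point. So $\Omega=0$ there. Since $\mathcal L_u du=dA=0$, the vorticity vanishes along the whole line. The Raychaudhuri equation gives
\beq
\frac{\ddot a}a=-\frac13\sigma_{\mu\nu}\sigma^{\mu\nu}-\frac\kappa6(\rho_T+3p_T)<0,
\eeq
which is impossible.

Let $w_1\neq0$, so that (\ref{U}) holds. If $\varepsilon\leq0$, then again $\ddot a<0$. Hence $\varepsilon>0$. Suppose that $a<a_*$ at some time, and choose the time direction in which $\dot a\leq0$. In that direction $\ddot a$ stays negative, and $a$ reaches zero in finite time. If $a=a_*$ at some time, then $\dot a\neq0$ there, since otherwise the solution would be static; so $a$ also takes values below $a_*$. It follows that $a>a_*$ always, and $a$ is strictly convex.

As $a$ is bounded below on $\mathbb R$, the infimum of $\dot a^2$ is zero, which gives $K\geq U(a_*)$. By convexity, $a$ tends to infinity in at least one time direction. If $\varepsilon>2$, the integral $\int^\infty(U-K)^{-1/2}da$ converges and this happens in finite time. So $0<\varepsilon\leq2$, which is the range of $w_1$ in (\ref{complete}).

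Conversely, assume (\ref{complete}) at one instant. The solution cannot reach $a_*$, since there $\dot a^2=U(a_*)-K\leq0$ would make it the static solution. For $a>a_*$ and $\varepsilon\leq2$ we have $|\dot a|\leq\text{const}\cdot a$, so it exists for all $t$. Along a causal geodesic with affine parameter $v$ we have $(dt/dv)^2=\delta+j^2/a^2$, where $\delta\in\{0,1\}$ and $j$ is constant. This is bounded and the slices are compact, so the geodesic is complete.
\end{proof}

For $K>U(a_*)$ the complete solutions bounce, and for $K=U(a_*)$ they are asymptotic to an Einstein static Universe. The acceleration found in \cite{IosShear} for $w_1<-1$ is thus necessary for removing the singularity, but it is not sufficient. With ordinary matter present, no flat or open model is complete. The incompleteness does not come from our use of metric geodesics. In the incomplete maximal solutions of (\ref{U}), either $a\to0$ and $\rho$ diverges, or $a\to\infty$ and $\phi$ diverges, in finite proper time.

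\subsubsection{The Role of the Assumptions}

The condition $w_1\neq0$ in Theorem~\ref{main} is necessary. For $w_1=0$ the system (\ref{three}) places no restriction on $\sigma$, and $p_s=\rho_s$. Every Bianchi I solution of General Relativity with an additional comoving stiff fluid is then a solution.

Neither inequality in (E1) can be dropped. In Minkowski space, take the homothetic vector field
\beq
\eta=x^\mu\partial_\mu+b\,(x^1\partial_2-x^2\partial_1),\qquad b\neq0,
\eeq
on a region where it is timelike, and put $u=\eta/|\eta|$. This flow has $\sigma=0$, $A=D\ln|\eta|$ and $H=u^\mu\partial_\mu\ln|\eta|=1/|\eta|$, and it rotates. For either index in (\ref{exceptional}), $\phi=|\eta|^{-r}$ solves (\ref{df}). Choosing $\rho=-\rho_s$ and $p=w_s\rho$ makes $\rho_T=p_T=0$, so (\ref{einstein}) holds too. This gives a solution with expanding, rotating and inhomogeneous matter. For $w_1=1$ it violates only $\rho+p>0$, and for $w_1=-n/2$ it violates only $p'\geq-1$.

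Lastly, Theorem~\ref{sing} depends on the isotropy of $\Delta$. On a flat FLRW metric with $n=4$, take shear of the convective form \cite{OT}, $\Delta_{\alpha\mu\nu}=J_{\alpha\mu}u_\nu$. Here $J$ is spatial, symmetric and traceless, with $a^3J^i{}_j$ constant. Appendix~\ref{appA} shows that (\ref{law}) holds with $t_{\mu\nu}=T_{\mu\nu}$, and that $\rho_s=p_s=-\kappa J_{\mu\nu}J^{\mu\nu}/8$. For dust, writing $J_{\mu\nu}J^{\mu\nu}=J_0^2a^{-6}$, we find the complete flat solution
\beq
a^3=\frac{\kappa J_0^2}{8\rho_0}+\frac{3\kappa\rho_0}4\,t^2.
\eeq
This is the shear counterpart of the spin bounce of \cite{Kopczynski,Trautman}. The opposite conclusion of \cite{OVEH} was reached for a different gravitational Lagrangian.

\section{Switching on the Spin}

When spin accompanies shear, the third constraint in (\ref{constraints}) gives a shorter argument that applies more widely. Add to the Einstein-Hilbert term any combination, with constant coefficients, of scalars quadratic in torsion and non-metricity \cite{IR,IP}. The connection equation remains linear and algebraic. We assume that it determines $N$, after fixing the projective mode if that is a symmetry; this is so for the Einstein-Hilbert action and for generic couplings \cite{IosConn,IosQuad}. Then $N$ is isotropic, and its five coefficients are constant linear combinations of those of $\Delta$. The metric equation has the form
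\beq
\widetilde G_{\mu\nu}+(\text{terms linear in }\tn N)+(\text{terms quadratic in }N)=\kappa T_{\mu\nu}, \label{quad}
\eeq
where the contractions involve only $g$, the volume form and constants.

\begin{theorem}\label{spin}
In such a theory, consider a Perfect Hyperfluid, not necessarily hypermomentum preserving. Suppose that $\phi,\chi,\psi,\omega,\zeta$ are constant multiples of one nowhere vanishing function $F$, with $\Sigma\neq0$, $\Pi\neq0$ and $(s,\zeta)\neq(0,0)$. Then the solution is locally FLRW, and $F$, $\rho$ and $p$ depend only on $t$. No relation between $p$ and $\rho$ is needed.
\end{theorem}

\begin{proof}
Write $s=s_0F$, $\zeta=\zeta_0F$ and $\mathcal F=d(Fu)$. The third equation of (\ref{constraints}) is $s_0\mathcal F=\zeta_0\star\mathcal F$. For $n>4$ we have $\zeta_0=0$, so $\mathcal F=0$. For $n=4$ we have $\star\star=-1$ on two-forms, so $(s_0^2+\zeta_0^2)\mathcal F=0$, with the same conclusion. From $u\wedge\mathcal F=0$ and $i_u\mathcal F=0$ we obtain
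\beq
\Omega=0,\qquad DF+FA=0.
\eeq
Thus $D\Sigma+\Sigma A=0$, and the second equation of (\ref{constraints}) gives $\Pi A=0$. Hence $A=0$ and $DF=0$. The first equation gives $\sigma=0$.

We now have $\tn_\mu u_\nu=Hh_{\mu\nu}$ and $dF=-\dot Fu$, so $\tn N$ is isotropic. By (\ref{quad}), so is $\widetilde G_{\mu\nu}$. The remark after (\ref{GC}) shows that the metric is locally FLRW. Since $F=F(t)$, equation (\ref{quad}) then gives $\rho=\rho(t)$ and $p=p(t)$.
\end{proof}

\section{Conclusions}

We have examined the Perfect Hyperfluid with shear hypermomentum in the absence of any assumed symmetry. For a non-zero shear index, hypermomentum conservation makes the flow shear-free and ties its acceleration to the gradient of $\phi$. Together with the field equations, this leaves only rigid flows and FLRW Universes. The modified Friedmann equations of \cite{IosShear}, with spatial curvature added, thus give the general expanding solution. With ordinary matter, the singularity is avoided precisely for the closed models satisfying (\ref{complete}). For fluids with spin and both shear modes in fixed ratios, the Cosmological Principle follows in the quadratic theories as well.

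These results also limit the model. A Universe filled with such a fluid alone cannot form structure, so a theory of perturbations has to give up one of our assumptions, most naturally the exact isotropy of the sources. Imperfect hyperfluids \cite{IK} and general perturbations of the hypermomentum \cite{Aoki} are possible starting points.

We have not classified the rigid solutions. Nor have we treated additional independent fluids, non-linear relations between $\psi$ and $\phi$, or spinless hyperfluids that do not preserve hypermomentum. The constraints (\ref{constraints}) continue to hold in those settings, and it would be interesting to know how much of the rigidity remains.

\appendix

\section{The Effective Density and Pressure}\label{appA}

For the distortion (\ref{Ngen}) we have $N^\alpha{}_{\mu\alpha}=0$ and $N_{\alpha(\mu\nu)}=-\frac\kappa2\Delta_{\mu\nu\alpha}$. Equation (\ref{ricci}) therefore gives
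\beq
R_{(\mu\nu)}=\widetilde R_{\mu\nu}-\frac\kappa2\tn^\alpha\Delta_{\mu\nu\alpha}-E_{(\mu\nu)},\qquad E_{\mu\nu}:=N^\alpha{}_{\lambda\nu}N^\lambda{}_{\mu\alpha}.
\eeq
When the divergence vanishes, (\ref{metricfe}) becomes $\widetilde G_{\mu\nu}=\kappa T_{\mu\nu}+E_{(\mu\nu)}-\frac12g_{\mu\nu}E^\alpha{}_\alpha$. Use an orthonormal frame with $e_0=u$. If $E_{(0i)}=0$ and $E_{(ij)}=E_s\delta_{ij}$, the extra terms describe a perfect fluid with
\beq
\kappa\rho_s=\tfrac12\big(E_{00}+mE_s\big),\qquad \kappa p_s=\tfrac12\big(E_{00}-(m-2)E_s\big). \label{EE}
\eeq

The non-zero components of (\ref{Niso}) are
\beq
N^0{}_{00}=-\frac{m\kappa\phi}2,\qquad N^0{}_{ij}=-\frac{\kappa\phi}2\delta_{ij},\qquad N^i{}_{0j}=\frac{\kappa\phi}2\delta^i_j,\qquad N^i{}_{j0}=-\frac\kappa2(\phi-2\psi)\delta^i_j.
\eeq
They give $E_{0i}=E_{i0}=0$ and
\begin{align}
E_{00}&=(N^0{}_{00})^2+N^i{}_{j0}N^j{}_{0i}=\frac{m\kappa^2}4\,\phi\,\big[(m-1)\phi+2\psi\big],\\
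E_{ij}&=N^0{}_{kj}N^k{}_{i0}+N^k{}_{0j}N^0{}_{ik}=-\frac{\kappa^2}2\phi\psi\,\delta_{ij}.
\end{align}
Substituting in (\ref{EE}) yields (\ref{rhos}).

For the convective example, the non-zero components are $N^0{}_{ij}=N^i{}_{j0}=-N^i{}_{0j}=-\kappa J_{ij}/2$. The two quadratic terms of (\ref{law}) both equal $-\frac\kappa2J_{\mu\beta}J^\beta{}_\alpha$ and cancel. The divergence is $u^\nu\tn_\nu J_{\alpha\mu}+3HJ_{\alpha\mu}$, which vanishes because $a^3J^i{}_j$ is constant. The only non-zero component of $E$ is $E_{00}=-\kappa^2J_{ij}J^{ij}/4$, and (\ref{EE}) gives $\rho_s=p_s=-\kappa J_{ij}J^{ij}/8$.

\section{The Trace-free Einstein Equations}\label{appB}

For the metric $e^{2y}\gamma$ on an $m$-dimensional slice, the conformal transformation laws are
\beq
\bar R_{ij}\simeq R^\gamma_{ij}-(m-2)\big(y_{;ij}-y_{;i}y_{;j}\big),\qquad \bar\nabla_i\bar\nabla_jL\simeq L_{;ij}-y_{;i}L_{;j}-y_{;j}L_{;i}.
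\eeq
Setting $y=\tau L$ gives (\ref{TF0}). For $y=q\ln Y$ and $L=1/Y$, with $Y_{;i}=X_{;i}$, we get
\begin{align}
\bar R_{ij}&\simeq R^\gamma_{ij}-(m-2)q\,\frac{X_{;ij}}Y+(m-2)q(1+q)\,\frac{X_{;i}X_{;j}}{Y^2}, \label{Rbar}\\
L^{-1}\bar\nabla_i\bar\nabla_jL&\simeq-\frac{X_{;ij}}Y+2(1+q)\,\frac{X_{;i}X_{;j}}{Y^2}.
\end{align}
Their difference is the left side of (\ref{TF1}).

\end{document}
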